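\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Cm}{\mathbb C}
\newcommand{\mL}{\mathcal L}
\newcommand{\tV}{\mathtt V}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the localization of unprotected edge modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random fluctuations along the interface between two topological insulators localize the edge modes, except for a number of them given by a topological index. Bal established this for a Dirac model in the diffusion approximation, by analyzing a degenerate diffusion on a triangle.

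We give a short proof based on one identity: away from resonance, the logarithm of the intensity of each mode has a constant drift. This identity yields both the convergence of the conductance to the index and the backscattering of the zero modes. The proof uses no theory of degenerate parabolic equations. It covers unequal coupling constants and resonant energies, and gives almost sure convergence with the exact exponential rate.
\end{abstract}

\section{Introduction}

An interface between two-dimensional insulators in different topological phases carries more modes in one direction than in the other. The excess is an index, and it bounds the conductance of a disordered slab from below by a dimension count. It is harder to show that nothing else gets through a long slab, and to describe how the incoming modes are reflected.

These two questions are answered for systems of Dirac equations by the main result of Bal \cite[Theorem 6.2]{Bal}, and by its time reversal symmetric (TRS) version \cite[Theorem 6.4]{Bal}. Our purpose is to give a simpler proof of both. They are restated, in a somewhat stronger form, as Theorem \ref{thm:main} below.

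\medskip

{\bf The original argument.} In \cite{Bal}, the modes are coupled in groups of two or three. For three modes, a calculation with the minors of the transfer matrix produces a diffusion for the two reflection probabilities. It lives on a triangle and degenerates at the boundary. Its long-distance behavior is obtained by reduction to one-dimensional equations and from the theory of \cite{EM}, whose adaptation is not carried out in detail. The argument assumes incommensurate frequencies and equal backscattering rates, with a sketch for unequal rates. Groups of two modes are handled by the localization theory of \cite[Chapter 7]{FGPS}.

\medskip

{\bf Logarithms of intensities.} We work with a single column $u$ of the transfer matrix and show in Lemma \ref{lem:log} that $\log|u_k|^2$ has a constant drift. The transmission probability of the backward mode is the inverse of one of the intensities $|u_k|^2$, so it decays at an explicit rate. Each reflection probability is a ratio of two of them, and its logarithm has a negative drift. It therefore keeps returning close to $0$, which forces the other one close to $1$. One resonant energy, which the proof in \cite{Bal} excludes, needs an additional test function.

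We take from \cite{Bal} only the model. Beyond It\^o calculus, we use the general limit theorem of \cite{FGPS} that defines the limiting scattering matrix, as \cite{Bal} does. That theorem says nothing about long slabs.

\medskip

{\bf Related work.} The linear growth of the mean logarithm of the inverse transmission under phase averaging goes back to Anderson, Thouless, Abrahams and Fisher \cite{ATAF}. Lemma \ref{lem:log} is an infinitesimal version of their idea, applied to every component of $u$. It\^o calculus for limiting transfer matrices is a standard tool \cite{FGPS,KVV}, and so is the exit time estimate of Lemma \ref{lem:exit} \cite[Chapter 3]{Kh}.

Convergence of the conductance to the excess number of modes was observed numerically in \cite{BJK}. Decay rates for isotropic couplings were derived in \cite{TW,Ta}, and Lyapunov spectra under a random phase assumption in \cite{LSS}. The three-edge model of \cite{Ta} corresponds to $\gamma_{12}=0$ and $\gamma_{13}=\gamma_{23}$ below. The scattering theory of \cite{Bal} was developed further in \cite{CB,BW}. We know of no later proof of the theorem considered here.

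\section{Edge Hamiltonians and scattering theory}
\label{sec:scat}

\subsection{Propagating modes and their coupling}

We recall the model of \cite[Sections 2, 4 and 6.1]{Bal}. The Hamiltonian is $H=H_0+V$, where
\[
H_0=h_\tau^{\oplus M_\tau}\oplus(-h_\tau)^{\oplus N_\tau}\oplus h_o^{\oplus M_o}\oplus(-h_o)^{\oplus N_o},\qquad
h_{\tau,o}=\tfrac1i\partial_y\sigma_3+\tfrac1i\partial_x\sigma_2+m_{\tau,o}(x)\sigma_1 .
\]
Both masses are confining. The mass $m_\tau$ has opposite signs at $\pm\infty$, while $m_o$ has the same sign. We assume $M_\tau\geq N_\tau$, and call a mode \emph{forward} if it travels in the direction of the zero modes of $h_\tau$.

Fix an energy $E>0$ that is not a threshold.\footnote{For $E<0$, all wavenumbers change sign and the proof is the same. The value $E=0$ is implicitly excluded in \cite{Bal}, and has to be. Two paired zero modes then have the same wavenumber, and their transfer matrix stays bounded if, for instance, $W_{11}=W_{22}>W_{12}>0$.} Each block $h_\tau$ has a forward zero mode with wavenumber $E$, and each block $-h_\tau$ has a backward zero mode with wavenumber $-E$. All other propagating modes come in forward--backward pairs with wavenumbers $\pm\zeta$, where $0<\zeta<E$ depends on the pair.

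The perturbation $V$ acts only on the propagating modes and splits them into decoupled systems. Every backward zero mode forms a $2\times2$ system with a forward zero mode. Each of the remaining $M_\tau-N_\tau$ zero modes either forms a $3\times3$ system with a pair, or stays alone and is transmitted up to a phase. Every remaining pair forms a $2\times2$ system.

Consider a system of size $n\in\{2,3\}$. We list its backward mode last and set $\Lambda={\rm Diag}(\lambda_k)={\rm Diag}(1,\dots,1,-1)$. Its wavenumbers $\zeta_k$ are distinct. For $n=3$, they are
\[
(\zeta_1,\zeta_2,\zeta_3)=(\zeta,E,-\zeta),
\]
so that mode $2$ is the zero mode. The transfer matrix solves
\begin{equation}\label{eq:ode}
P_\eps'=\frac1{\sqrt\eps}\,\tV\Big(\frac y\eps\Big)A\Big(\frac y{\sqrt\eps}\Big)P_\eps,\quad P_\eps(0)=I,\qquad
A_{kl}(\theta)=-i\lambda_kW_{kl}\,e^{i(\zeta_l-\zeta_k)\theta}.
\end{equation}
Here $W$ is a constant Hermitian matrix. We set $\gamma_{kl}=|W_{kl}|^2$ and require only that $\gamma_{jn}>0$ for $j<n$. This includes the choice $W_{kl}=\sqrt{\gamma_{kl}}>0$ of \cite{Bal}. All systems are driven by the same real process $\tV$.

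\begin{hypothesis}\label{hyp}
The Markov process $\tV$ is stationary, ergodic and centered. Its generator $Q$ satisfies the Fredholm alternative: for each bounded centered $f$, the equation $Qg=f$ has a unique bounded centered solution. The constant $\hat R_0=\int_0^\infty\E\{\tV(0)\tV(y)\}\,dy$ is finite and positive.
\end{hypothesis}

This is \cite[Hypothesis 6.1]{Bal}, together with the condition on $\hat R_0$ that is implicit there. We absorb a constant into $W$ so that $\hat R_0=\frac12$.

In the TRS model, $M_\tau=N_\tau$ and the coupling is chosen differently. If $M_\tau$ is even, all modes belong to $2\times2$ systems of the form \eqref{eq:ode}. If $M_\tau$ is odd, there is in addition one system of size $1$ or $3$ as above, together with its time reversed copy. The copy has the complex conjugate transfer matrix, and its directions of propagation are exchanged.

\subsection{Scattering coefficients}

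Since $A^*\Lambda+\Lambda A=0$, transfer matrices belong to the group $G=\{P:\ P^*\Lambda P=\Lambda\}$. For $P\in G$, let $u=Pe_n$ be its last column. Then
\begin{equation}\label{eq:u}
|u_n|^2=1+\sum_{j<n}|u_j|^2,\qquad\text{and we set}\qquad \tau=|u_n|^{-2}\in(0,1].
\end{equation}
As in \cite[Section 6.3]{Bal}, the forward modes enter the slab $[0,L]$ at $y=L$; see Remark \ref{rem:side} for the other orientation. The transmission matrix $T_+$ and the reflection coefficients $R_+=(r_j)_{j<n}$ are thus defined by
\[
P\binom{T_+w}{0}=\binom{w}{R_+w},\qquad w\in\Cm^{n-1},
\]
where $P$ is the transfer matrix at $y=L$. Now $P$ maps the $\Lambda$-orthogonal complement of $e_n$ onto that of $u$. The latter is the set of $\alpha\in\Cm^n$ such that $\bar u_n\alpha_n=\sum_{j<n}\bar u_j\alpha_j$. Hence $r_j=\bar u_j/\bar u_n$. Using \eqref{eq:u} and the conservation law $|T_+w|^2=|w|^2-|R_+w|^2$, we get
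\begin{equation}\label{eq:scat}
d_j:=|r_j|^2=\frac{|u_j|^2}{|u_n|^2},\qquad \sum_{j<n}d_j=1-\tau,\qquad \Tr T_+^*T_+=n-2+\tau .
\end{equation}
Summing over the systems gives the conductance of the whole edge:
\begin{equation}\label{eq:total}
\Tr T_+^*T_+=M_\tau-N_\tau+\sum_{\text{systems with }n\geq2}\tau .
\end{equation}
In the TRS model, \eqref{eq:total} holds with $M_\tau\bmod2$ in place of $M_\tau-N_\tau$. Indeed, the reversed copy of a single mode has no forward mode. The reversed copy of a $3\times3$ system has one, whose transmission coefficient $t$ satisfies $(\bar P\,te_3)_3=1$, so that $|t|^2=\tau$.

\section{Diffusion approximation}

\subsection{Limiting process and main result}

Write $\langle g\rangle=\lim_{T\to\infty}T^{-1}\int_0^Tg(\theta)\,d\theta$. For a smooth function $f$ of $P$, define
\begin{equation}\label{eq:gen}
X_\theta f(P)=\frac d{ds}\Big|_{s=0}f\big(e^{sA(\theta)}P\big),\qquad
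\mL f=\tfrac12\langle X_\theta^2f\rangle,\qquad
\Gamma(f)=\tfrac12\big\langle(X_\theta f)^2\big\rangle .
\end{equation}
We use the following case of the diffusion approximation theorem \cite[Theorem 6.4 and the comments that follow it]{FGPS}.

\begin{quote}\em
Let $A(\theta)$ be a matrix-valued trigonometric polynomial with real frequencies, and let $\tV$ satisfy Hypothesis \ref{hyp} with $\hat R_0=\frac12$. As $\eps\to0$, the solution $P_\eps$ of the differential equation in \eqref{eq:ode} converges in law, as a continuous process, to the diffusion $P$ with generator $\mL$ started at $I$.
\end{quote}

We apply this to the direct sum of all the systems. Each block of the limit is then a diffusion on its group $G$, with generator \eqref{eq:gen}. The blocks need not be independent. The scattering matrix is a continuous function of the transfer matrix, so it converges in law to the scattering matrix $S(L)$ of $P(L)$. From now on, all quantities refer to this limit.

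\begin{theorem}\label{thm:main}
Let $H$ be as in section \ref{sec:scat} and assume Hypothesis \ref{hyp}. Almost surely, the following statements hold as $L\to\infty$.
\begin{enumerate}
\item[(i)] The conductance $\Tr T_+^*T_+(L)$ converges to $M_\tau-N_\tau$, and to $M_\tau\bmod2$ in the TRS model. More precisely, in each system of size $n\geq2$,
\[
\frac1L\log\tau(L)\longrightarrow-\kappa,\qquad \kappa:=\sum_{j<n}\gamma_{jn}>0 .
\]
\item[(ii)] In each $3\times3$ system, $|r_1|^2+|r_2|^2$ is less than $1$ and converges to $1$.
\item[(iii)] In each $3\times3$ system, $\limsup|r_1|^2=\limsup|r_2|^2=1$.
\end{enumerate}
\end{theorem}

By (iii) and the continuity of the paths, for every $\delta>0$ and $j=1,2$ there are arbitrarily large deterministic $L$ at which $|r_j(L)|^2>1-\delta$ with positive probability. By (ii), the two reflection probabilities are never close to $1$ simultaneously. The theorem thus contains all the assertions of \cite[Theorems 6.2 and 6.4]{Bal}.

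The proof is given in sections \ref{sec:log} to \ref{sec:refl}. It uses It\^o's formula in the following form. For $f$ smooth and real on $G$, the process
\begin{equation}\label{eq:ito}
f(P(L))-f(I)-\int_0^L\mL f(P(y))\,dy
\end{equation}
is a continuous local martingale with quadratic variation $2\int_0^L\Gamma(f)(P(y))\,dy$.

\subsection{Drift of the logarithms}
\label{sec:log}

\begin{lemma}\label{lem:log}
Suppose that $\zeta_k$ is not the midpoint of two other wavenumbers of the system. Then, wherever $u_k\neq0$,
\[
\mL\log|u_k|^2=-\lambda_k\sum_{l\neq k}\lambda_l\gamma_{kl}.
\]
\end{lemma}

\begin{proof}
We have $X_\theta u=Au$, $X_\theta^2u=A^2u$, and locally $\log|u_k|^2=2\re\log u_k$. Therefore
\[
\mL\log|u_k|^2=\re\Big\langle\frac{(A^2u)_k}{u_k}-\frac{(Au)_k^2}{u_k^2}\Big\rangle .
\]
By \eqref{eq:ode},
\begin{align*}
(A^2u)_k&=-\lambda_k\sum_{l,m}\lambda_lW_{kl}W_{lm}\,u_m\,e^{i(\zeta_m-\zeta_k)\theta},\\
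(Au)_k^2&=-\sum_{l,m}W_{kl}W_{km}\,u_lu_m\,e^{i(\zeta_l+\zeta_m-2\zeta_k)\theta}.
\end{align*}
Averaging in $\theta$ retains the terms with $m=k$ in the first sum and the term $l=m=k$ in the second. The result is $-\lambda_k\sum_l\lambda_l\gamma_{kl}+\gamma_{kk}$.
\end{proof}

The hypothesis always holds for the largest and the smallest wavenumber. It fails only when $n=3$, $k=1$ and $E=3\zeta$, which we call the \emph{resonant} case.

\subsection{Transmission}

We prove (i) and (ii). The function $\log|u_n|^2$ is smooth on $G$ by \eqref{eq:u}, and Lemma \ref{lem:log} gives $\mL\log|u_n|^2=\kappa$. Hence
\[
-\log\tau(L)=\kappa L+Z(L)
\]
for a continuous local martingale $Z$ with $Z(0)=0$. Since $|u_l|\leq|u_n|$ for all $l$, we have
\[
\big|X_\theta\log|u_n|^2\big|\leq2\,\frac{|(Au)_n|}{|u_n|}\leq2\sum_l|W_{nl}| .
\]
The quadratic variation of $Z$ is thus $O(L)$. As $Z$ is a time-changed Brownian motion, $Z(L)/L\to0$ almost surely. This gives the decay rate of $\tau$. Statements (i) and (ii) now follow from \eqref{eq:total} and \eqref{eq:scat}.

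\subsection{Reflection in $3\times3$ systems}
\label{sec:refl}

We prove (iii) by means of an exit time estimate.

\begin{lemma}\label{lem:exit}
Let $j\in\{1,2\}$, let $J$ be a relatively open subinterval of $[0,1]$, and let $f\in C^\infty([0,1])$. Suppose that $\mL f(d_j)\geq\eta>0$ whenever $d_j\in J$. Then almost surely $d_j(L)\notin J$ for arbitrarily large $L$.
\end{lemma}

\begin{proof}
Fix an integer $s\geq0$ and let $\sigma$ be the first $L\geq s$ such that $d_j(L)\notin J$. Localization and optional stopping in \eqref{eq:ito} give $\eta\,\E(\sigma-s)\leq2\max|f|$. So $\sigma$ is almost surely finite.
\end{proof}

Set $b=\gamma_{12}+\gamma_{23}>0$ and $c=\gamma_{12}+\gamma_{13}>0$. Since $\log d_j=\log|u_j|^2-\log|u_3|^2$, Lemma \ref{lem:log} gives
\begin{equation}\label{eq:drift}
\mL\log d_2=-c,\qquad\text{and}\qquad \mL\log d_1=-b\quad\text{if }E\neq3\zeta .
\end{equation}
Apply Lemma \ref{lem:exit} with $J=(\delta,1]$ and $f=-\log$ on $J$, and let $\delta\to0$ along a sequence. We obtain $\liminf d_2=0$, and also $\liminf d_1=0$ if $E\neq3\zeta$. Since $d_1+d_2\to1$, this yields $\limsup d_1=1$, and also $\limsup d_2=1$ if $E\neq3\zeta$.

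This proves the theorem for $E\neq3\zeta$, and in particular under the incommensurability assumption made in \cite{Bal}.

\medskip

{\bf Resonant case.} It remains to show that $\limsup d_2=1$ when $E=3\zeta$. The calculation below is valid at every energy. Write $\xi=d_2$ and $z_l=u_le^{i\zeta_l\theta}$, so that $(Au)_k/u_k=-i\lambda_k\sum_lW_{kl}z_l/z_k$. Using $\bar z_2/\bar z_3=\xi z_3/z_2$, we find for $\xi>0$ that
\begin{equation}\label{eq:X}
X_\theta\log\xi=2\im\Big[(1-\xi)W_{23}\frac{z_3}{z_2}+W_{21}\frac{z_1}{z_2}+W_{31}\frac{z_1}{z_3}\Big].
\end{equation}
The three terms are sinusoids in $\theta$ with frequencies $E+\zeta$, $E-\zeta$ and $2\zeta$. The first frequency exceeds the other two, so the first term is orthogonal to the others. Hence
\[
a:=\xi\,\Gamma(\log\xi)\geq\gamma_{23}(1-\xi)^2 .
\]
The chain rule $\mL\varphi(g)=\varphi'(g)\mL g+\varphi''(g)\Gamma(g)$, with $g=\log\xi$, and \eqref{eq:drift} give
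\begin{equation}\label{eq:Lf}
\mL f(\xi)=a\,(\xi f')'-c\,\xi f' .
\end{equation}
In particular, $a=\mL\xi+c\xi$ is continuous on $G$, so the last two displays remain valid where $\xi=0$. Take $f=e^{K\xi}$ with $K=c/(\gamma_{23}\delta^2)$. On $J=[0,1-\delta)$ we have $Ka\geq c$, and therefore
\[
\mL f=Ke^{K\xi}\big(a+\xi(Ka-c)\big)\geq K\gamma_{23}\delta^2=c .
\]
Lemma \ref{lem:exit} gives $\limsup d_2\geq1-\delta$ for every $\delta>0$. The proof of Theorem \ref{thm:main} is complete. \qed

\begin{remark}\label{rem:side}\rm
In \cite[Section 4]{Bal}, the forward modes enter at $y=0$. This replaces $P$ by $P^{-1}=\Lambda P^*\Lambda$ and leaves $\tau$ unchanged, so (i) and (ii) hold as stated. Moreover, $\mL$ is a finite sum of squares of right invariant vector fields. Thus $P$ solves a Stratonovich equation $dP=\sum_jB_jP\circ d\beta_j$ with constant matrices $B_j$. Reversing the Brownian motions $\beta_j$ on $[0,L]$ shows that $P(L)^{-1}$ and $P(L)$ have the same law. The fixed-thickness consequence of (iii) stated after Theorem \ref{thm:main}, and Theorem \ref{thm:law} below, therefore hold in both orientations.
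\end{remark}

\begin{remark}\rm
Decay in the mean follows as well. By orthogonality, $\Gamma(\log\tau)=\sum_{j<n}\gamma_{jn}d_j\leq\kappa$. The chain rule gives $\mL\tau^{1/2}\leq-\frac\kappa4\tau^{1/2}$, whence $\E\tau\leq\E\tau^{1/2}\leq e^{-\kappa L/4}$. For $n=3$, it also gives $\mL\tau\leq-\gamma\tau$ with $\gamma=\min(\gamma_{13},\gamma_{23})$, whence $\E\tau\leq e^{-\gamma L}$.
\end{remark}

\subsection{Limiting law of the reflection probabilities}

This section is not needed for Theorem \ref{thm:main}. In \cite{Bal}, the backscattering statement is deduced from a limiting law for $(d_1,d_2)$, which is identified when $\gamma_{13}=\gamma_{23}$ \cite[Theorem 6.5]{Bal}. Formula \eqref{eq:Lf} gives this law for all couplings.

\begin{theorem}\label{thm:law}
Let $n=3$ and $E\neq3\zeta$. As $L\to\infty$, the pair $(d_1,d_2)$ converges in law to $(1-\xi,\xi)$, where $\xi\in[0,1]$ has distribution
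\[
\mu(d\xi)=\frac{bc}{q(\xi)^2}\,d\xi,\qquad q(\xi)=b(1-\xi)+c\,\xi .
\]
This distribution is uniform exactly when $\gamma_{13}=\gamma_{23}$.
\end{theorem}

\begin{proof}
Write $\xi=d_2$ again. The three frequencies in \eqref{eq:X} are now distinct, so that $a=\gamma_{23}(1-\xi)^2+d_1(\gamma_{12}+\gamma_{13}\xi)$. Since $d_1=1-\xi-\tau$, this equals $(1-\xi)q+O(\tau)$. For smooth $f$, \eqref{eq:Lf} becomes
\[
\mL f(\xi)=\mL_0f(\xi)+O(\tau),\qquad
\mL_0f=(1-\xi)q\,(\xi f')'-c\,\xi f'=q^2\Big(\frac{\xi(1-\xi)}{q}f'\Big)' .
\]
The last expression shows that $\int\mL_0f\,d\mu=0$. It also shows that $\mL_0$, like $\mu$, is unchanged when we exchange both $\xi$ with $1-\xi$ and $b$ with $c$. We may therefore assume that $b\geq c$.

Let $m_k(L)=\E\,\xi(L)^k-\int\xi^kd\mu$ and $s_k=\limsup_{L\to\infty}|m_k(L)|$. Then $0\leq s_k\leq1$ and $s_0=0$. Take $f=\xi^k$ with $k\geq1$. As $\mL f$ is bounded and $\E\tau\to0$, It\^o's formula gives
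\[
m_k'=-\big(k^2(2b-c)+ck\big)m_k+k^2\big(b\,m_{k-1}+(b-c)\,m_{k+1}\big)+o(1).
\]
By variation of constants, $(2b-c)s_k\leq b\,s_{k-1}+(b-c)s_{k+1}$, that is,
\[
s_k-s_{k-1}\leq(1-c/b)(s_{k+1}-s_k).
\]
Iterating $p$ times yields $s_k-s_{k-1}\leq(1-c/b)^p$ for every $p\geq1$. Thus $s_k\leq s_{k-1}$, and all the $s_k$ vanish. On $[0,1]$, convergence of moments implies convergence in law. Finally, $d_1+d_2\to1$.
\end{proof}

\section{Conclusions}

In the diffusion limit, the localization of the unprotected modes and the backscattering of the zero modes both follow from the constant drift computed in Lemma \ref{lem:log}. The localization rate is the sum of the backscattering rates $\gamma_{jn}$. It does not depend on the coupling between the forward modes and is unaffected by the resonance.

As in \cite{Bal}, the limit $\eps\to0$ is taken before $L\to\infty$, and the modes are coupled in groups of at most three. The proof uses the fact that each group has a single backward mode, so that one entry of the transfer matrix determines its conductance.

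\end{document}
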